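# The "metrizable or $k_\omega$" dichotomy for topological groups without sequentiality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh proved that a topological group which is a direct limit of a sequence of closed metrizable subspaces is metrizable or has an open $k_\omega$-subgroup. Banakh and Zdomskyy extended this to sequential groups of countable cs\*-character. We show that sequentiality need not be assumed. It suffices that sequentially continuous real functions be continuous, or that the group be an Ascoli space whose compact subsets are sequentially compact. In particular, every Ascoli group with an $\omega^\omega$-base is metrizable or has an open submetrizable $k_\omega$-subgroup. We also settle the group case of a problem of Banakh on $k_{\mathbb R}$-spaces.

## 1. Introduction

All spaces and groups are Tychonoff. An *$\mathcal M_\omega$-space* is a direct limit of an increasing sequence of closed metrizable subspaces. If these can be chosen compact, it is an *$\mathcal{MK}_\omega$-space*; these are exactly the submetrizable, or equivalently cosmic, $k_\omega$-spaces.

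A space has *countable cs\*-character* if each point $x$ has a countable family $\mathcal N$ of sets with the following property: for every neighbourhood $U$ of $x$ and every sequence converging to $x$, some member of $\mathcal N$ lies in $U$ and contains infinitely many terms of the sequence. A group has an *$\omega^\omega$-base* if its identity has a neighbourhood base $(U_\alpha)_{\alpha\in\omega^\omega}$ with $U_\beta\subset U_\alpha$ for $\alpha\le\beta$.

A space $X$ is

- an *$s_{\mathbb R}$-space* if every sequentially continuous function $X\to\mathbb R$ is continuous;
- a *$k_{\mathbb R}$-space* if every function $X\to\mathbb R$ that is continuous on compact sets is continuous;
- *Ascoli* if every compact subset of $C_k(X)$ is equicontinuous.

We have
$$\text{sequential}\Rightarrow k\text{-space}\Rightarrow k_{\mathbb R}\Rightarrow\text{Ascoli},\qquad \text{sequential}\Rightarrow s_{\mathbb R}\Rightarrow k_{\mathbb R},$$
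and no implication reverses; see [10].

### Previous results

Banakh [2] proved that if a perfectly normal sequential group contains the Fréchet–Urysohn fan, or a group that is a normal $k$-space contains a closed copy of it, then all closed metrizable subspaces of the group are locally compact. He deduced his structure theorem [2, Theorem 4]: every group $G$ that is an $\mathcal M_\omega$-space satisfies

> **(D)** $G$ is metrizable or has an open $\mathcal{MK}_\omega$-subgroup.

The strongest later results that I know are the following.

1. Banakh and Zdomskyy [5] proved (D) for sequential groups of countable cs\*-character. Banakh and Repovš [4] proved an analogue for sequential rectifiable spaces.
2. Gabriyelyan, Kąkol and Leiderman [8, Corollary 3.13] proved (D) for groups with an $\omega^\omega$-base that are $k$-spaces.
3. Banakh [3, Theorem 1.6] proved that a rectifiable $k_{\mathbb R}$-space which is an $\aleph$-space is metrizable or a topological sum of $\mathcal{MK}_\omega$-spaces. For Ascoli $\aleph$-spaces, [3] gives this conclusion only up to $k$-homeomorphism. Problem 1.8 of [3] asks whether it holds for groups or rectifiable spaces that are $k_{\mathbb R}$-spaces of countable cs\*-character and contain no (strong) $\mathsf{Fin}^\omega$-fans.
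4. Gabriyelyan obtained (D) under the Ascoli hypothesis for strict (LF)-spaces and strong duals of Montel strict (LF)-spaces [6], and for certain inductive limits of closed towers of metrizable groups [7].

### New results

**Theorem 1.** *For a topological group $G$ of countable cs\*-character, the following are equivalent.*

- (a) *$G$ is metrizable or has an open $\mathcal{MK}_\omega$-subgroup.*
- (b) *$G$ is sequential.*
- (c) *$G$ is an $s_{\mathbb R}$-space.*
- (d) *$G$ is Ascoli and its compact subsets are sequentially compact.*

The equivalence of (a) and (b) is the theorem of [5]. The new implications are (c)⇒(a) and (d)⇒(a). They assume no commutativity, normality, countable tightness or global network, and their proof does not use the theorem of [5]. Since (a) implies countable cs\*-character, Theorem 1 characterizes the groups satisfying (D).

**Corollary 2.** *An Ascoli group $G$, in particular a group that is a $k_{\mathbb R}$-space, satisfies* (D) *in each of these cases:*

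- (i) *$G$ has an $\omega^\omega$-base;*
- (ii) *$G$ has countable cs\*-character and its points are $G_\delta$-sets (for example, $G$ is an $\aleph$-space);*
- (iii) *$G$ embeds topologically in a countable product of $\mathcal M_\omega$-spaces.*

**Corollary 3.** *Let $G$ be a group of countable cs\*-character that is an $s_{\mathbb R}$-space or a perfectly normal Ascoli space. If $G$ contains a copy of the Fréchet–Urysohn fan, not necessarily closed, then $G$ is homeomorphic to the product of an $\mathcal{MK}_\omega$-space and a discrete space. In particular, its closed metrizable subspaces are locally compact.*

**Corollary 4.** *An Ascoli topological vector space with an $\omega^\omega$-base is metrizable or an $\mathcal{MK}_\omega$-space. This applies to all countable inductive limits of metrizable locally convex spaces, and to the strong duals of all metrizable locally convex spaces and all strict (LF)-spaces.*

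For groups, these results contain the dichotomies in 1–4. They also settle the group case of [3, Problem 1.8]. The conclusion asked for there holds exactly when compact subsets are sequentially compact, and Example A in Section 6 shows that this condition can fail. I make no claim about rectifiable spaces.

## 2. Preliminaries

An indexed family $(O_i)$ in a space $X$ is *cs-finite* if there is no convergent sequence $(z_k)$ with $z_k\in O_{i_k}$ and pairwise distinct indices $i_k$. Such a family is point-finite. More generally, a sequentially compact set meets only finitely many of its members.

Write $F\prec O$ if some continuous $u:X\to[0,1]$ equals $1$ on $F$ and $0$ off $O$. This relation is preserved by finite intersections and by restriction to subspaces. Also, $F\prec O$ implies $X\setminus O\prec X\setminus F$. We work with the following property.

> **(★)** If $F_i\prec O_i$ for all $i\in I$ and $(O_i)_{i\in I}$ is cs-finite, then $(F_i)_{i\in I}$ is locally finite.

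This is a sequential version of the absence of strict fans in [3]; compare [9, Proposition 2.1].

**Lemma 5.** *Every $s_{\mathbb R}$-space has* (★). *So does every Ascoli space whose compact subsets are sequentially compact.*

*Proof.* Let $(O_i)$ be cs-finite, let $u_i$ witness $F_i\prec O_i$, and fix a point $x$. The set $J=\{i:x\notin O_i\}$ is cofinite. It suffices to find a neighbourhood of $x$ on which $u_i<1$ for all $i\in J$.

In the first case, $\sum_{i\in J}u_i$ is a finite sum on each convergent sequence together with its limit. Hence it is continuous, and it vanishes at $x$.

In the second case, each compact set meets only finitely many $O_i$. So $\{u_i:i\in J\}\cup\{0\}$ is compact in $C_k(X)$, and hence equicontinuous at $x$. ∎

We use the following terminology in a group with identity $e$.

- A *neighbourhood* is a neighbourhood of $e$, unless stated otherwise. A *null sequence* is a sequence converging to $e$.
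- A set *absorbs* a sequence if it contains all but finitely many of its terms. A *barrier* is a set absorbing every null sequence.
- Sets $A_n$ *converge to $e$* if each neighbourhood contains all but finitely many of them.
- A set is *precompact* if finitely many left translates of any given neighbourhood cover it.
- A *prenorm* is a function $p\ge0$ with $p(e)=0$, $p(x^{-1})=p(x)$ and $p(xy)\le p(x)+p(y)$.
- A *chain* is a sequence $(U_n)$ of open symmetric neighbourhoods with $U_{n+1}^2\subset U_n$. Its *kernel* $N=\bigcap U_n=\bigcap\overline{U_n}$ is a closed subgroup. Every countable intersection of neighbourhoods contains the kernel of a chain.

We need some standard facts; see [1]. For each neighbourhood $W$ there is a continuous prenorm $p$ with $\{p<1\}\subset W$. For every set $A$ we have $A\prec AW$, and $\overline A=\bigcap_W AW$. The product of a compact set and a closed set is closed. The coset space of a closed subgroup is Tychonoff, and the quotient map is open. A symmetric precompact set has compact closure in the Raikov completion. Finally, every $k_\omega$-group is complete [11], and hence closed in every topological group containing it as a subgroup.

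The next observation is from [5].

**Lemma 6.** *A group of countable cs\*-character has a countable family $\mathcal N$ of closed symmetric sets containing $e$, stable under finite unions and intersections, such that for every neighbourhood $U$, each null sequence is absorbed by a member of $\mathcal N$ contained in $U$.*

*Proof.* Start with a family as in the definition, at the point $e$. Replace each member $P$ by $\overline{P\cup P^{-1}\cup\{e\}}$, and close under finite unions and intersections. The defining property persists, because closed symmetric neighbourhoods form a base.

Enumerate the members contained in $U$, and let $M_n$ be the union of the first $n+1$. If no $M_n$ absorbs a null sequence $(x_k)$, choose $k_0<k_1<\cdots$ with $x_{k_n}\notin M_n$. This subsequence contradicts the defining property. ∎

The following lemma uses the Birkhoff–Kakutani construction, in the spirit of Nyikos [13].

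**Lemma 7.** *Suppose a group has a decreasing sequence of closed symmetric barriers converging to $e$. Then there are a subsequence $(B_n)_{n\ge1}$ and a prenorm $\|\cdot\|\le1$, not asserted to be continuous, with*
$$\{x:\|x\|<2^{-n}\}\subset B_n\subset\{x:\|x\|\le2^{-n}\}.$$
*In particular, $(x_k)$ is null if and only if $\|x_k\|\to0$.*

*Proof.* Each barrier contains the cube of some member of the given sequence. Otherwise, choosing a point outside the barrier in each cube would give a null sequence that it does not absorb.

So we can choose a subsequence with $B_{n+1}^3\subset B_n$. Let $B_0$ be the whole group and put $\delta(x)=\inf\{2^{-n}:x\in B_n\}$. Then $\delta(xyz)\le2\max\{\delta(x),\delta(y),\delta(z)\}$. By the standard metrization lemma, the prenorm
$$\|x\|=\inf\Big\{\sum_i\delta(x_i):x=x_1\cdots x_s\Big\}$$
satisfies $\delta/2\le\|\cdot\|\le\delta$. ∎

**Lemma 8.** *Let $G$ be a dense subgroup of $\Gamma$, and let $(U_n)$ be a chain in $\Gamma$ with kernel $N$. Let $e\in M_0\subset M_1\subset\cdots\subset\Gamma$, and suppose each null sequence of $G$ is absorbed by some $M_n$.*

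- (i) *The sets $G\cap(U_n\setminus M_nN)$ form a cs-finite family in $G$.*
- (ii) *If $G$ has* (★), *then for any neighbourhoods $W_n$ in $\Gamma$ there is an open neighbourhood $V$ in $\Gamma$ with $V\cap U_{n+1}\subset M_nNW_n$ for all $n$.*

*Proof.* (i) Suppose $z_k\in G\cap(U_{n_k}\setminus M_{n_k}N)$, where $n_k\to\infty$ and $z_k\to z\in G$. Then $z\in N$. Some $M_j$ absorbs $(z_kz^{-1})$. So $z_k\in M_jN\subset M_{n_k}N$ for large $k$, a contradiction.

(ii) Choose neighbourhoods $T_n$ with $T_n^2\subset W_n$. Then
$$F_n:=U_{n+1}\setminus M_nNT_n\ \prec\ U_n\setminus M_nN.$$
By (i) and (★), the family $(G\cap F_n)$ is locally finite in $G$. Each $F_n$ misses $T_n$, so some open neighbourhood $V$ in $\Gamma$ misses all the sets $G\cap F_n$. By density,
$$V\cap U_{n+1}\subset\overline{G\cap V\cap U_{n+1}}\subset\overline{M_nNT_n}\subset M_nNW_n.\qquad∎$$

## 3. The non-precompact case

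The next lemma adapts Banakh's idea [2, 3] of multiplying a metric fan by a Fréchet–Urysohn fan. We replace the convergent sequences of the second fan by arbitrary cozero sets.

**Lemma 9.** *Let $G$ have* (★) *and contain non-precompact sets $A_n$ converging to $e$. If $(E_n)$ is a cs-finite sequence of cozero sets, then $e\in\overline{E_n}$ for only finitely many $n$.*

*Proof.* For each $n$, choose a neighbourhood $W_n$ and points $a_{n,m}\in A_n$ with $a_{n,m}\notin a_{n,l}W_n$ for $l<m$. Choose a symmetric neighbourhood $T_n$ with $T_n^4\subset W_n$. Every set $xT_n$ then meets at most one of the sets $a_{n,m}T_n$, $m\in\omega$.

Intersecting with a cozero neighbourhood, we may assume $E_n\subset T_n$. Write $E_n=\bigcup_mF_{n,m}$ with $F_{n,m}\prec E_n$.

The family $(a_{n,m}E_n)_{n,m}$ is cs-finite. Indeed, suppose $a_{n_k,m_k}y_k$ converges, where $y_k\in E_{n_k}$ and the pairs $(n_k,m_k)$ are distinct. By the choice of $T_n$, each value of $n_k$ occurs only finitely often. Thus $a_{n_k,m_k}\to e$, and $(y_k)$ converges. This contradicts the cs-finiteness of $(E_n)$.

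By (★), there is a neighbourhood $V$ such that $V^2$ meets only finitely many of the sets $a_{n,m}F_{n,m}$. For all large $n$, therefore, $A_n\subset V$ and $V^2$ misses $a_{n,m}F_{n,m}$ for every $m$. For such $n$ we have $V\cap E_n=\varnothing$. ∎

**Proposition 10.** *Let $G$ have* (★) *and countable cs\*-character. If $G$ contains non-precompact sets converging to $e$, then $G$ is metrizable.*

*Proof.* Let $\mathcal N$ be as in Lemma 6.

**Step 1. Every neighbourhood $U$ contains a barrier belonging to $\mathcal N$.**

Let $M_n\in\mathcal N$ be the union of the first $n+1$ members of $\mathcal N$ contained in $U$. Suppose no $M_n$ is a barrier. For each $n$, choose a null sequence $(y_{n,m})_m$ outside $M_n$. Since $M_n$ is closed, there are neighbourhoods $W_{n,m}$ with
$$y_{n,m}W_{n,m}\cap M_nW_{n,m}=\varnothing.$$
Take a chain $(U_n)$ whose kernel $N$ lies in every $W_{n,m}$.

For fixed $n$, all but finitely many $y_{n,m}$ lie in the open set $U_n\setminus\overline{M_nN}$. A countable union of cozero sets is cozero, so this open set contains a cozero set $E_n$ with $e\in\overline{E_n}$. By Lemma 8(i), the family $(E_n)$ is cs-finite. This contradicts Lemma 9.

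Enumerate the barriers in $\mathcal N$ and take successive intersections. This gives a sequence to which Lemma 7 applies. Fix the resulting closed barriers $B_n$ and prenorm $\|\cdot\|$. We must show that each $B_n$ is a neighbourhood.

**Step 2. Let $Z,Z'$ be zero sets with $e\in Z$. If $Z'$ absorbs every sequence converging to a point of $Z$, then $Z'$ is a neighbourhood.**

Write $Z=h^{-1}(0)$ with $h\ge0$ continuous. The cozero sets $E_n=\{h<2^{-n}\}\setminus Z'$ form a cs-finite family, since a sequence violating this would converge to a point of $Z$ while staying outside $Z'$. By Lemma 9, $e\notin\overline{E_n}$ for some $n$. Then $\{h<2^{-n}\}\setminus\overline{E_n}$ is a neighbourhood contained in $Z'$.

**Step 3. Let $\mathcal L$ be the set of continuous functions $g:G\to[0,1]$ satisfying**
$$|g(x)-g(y)|\le\|xy^{-1}\|\qquad(x,y\in G).\tag{1}$$
**The pointwise supremum of every subfamily of $\mathcal L$ is continuous.**

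The supremum of the empty family is taken to be $0$. Suppose the assertion fails. Let $\lambda$ be the least ordinal for which some family $(g_\alpha)_{\alpha<\lambda}$ in $\mathcal L$ has a discontinuous supremum $f$. Then $f_\alpha=\sup_{\beta<\alpha}g_\beta$ is continuous for each $\alpha<\lambda$. The function $f$ is lower semicontinuous and satisfies (1).

We first show that $\{f>t\}$ is a cozero set for each $t\ge0$. The decomposition is modelled on the proof of A. H. Stone's paracompactness theorem. For $k\ge1$ and $\alpha<\lambda$, put
$$F_{k,\alpha}=\{g_\alpha>t+4/k\}\cap\{f_\alpha<t+1/k\},$$
$$O_{k,\alpha}=\{g_\alpha>t+3/k\}\cap\{f_\alpha<t+2/k\}.$$
These are cozero sets, and $F_{k,\alpha}\prec O_{k,\alpha}$.

If $\alpha<\beta$, $x\in O_{k,\alpha}$ and $y\in O_{k,\beta}$, then
$$\|xy^{-1}\|\ge g_\alpha(x)-g_\alpha(y)\ge g_\alpha(x)-f_\beta(y)>1/k.$$
On the other hand, every convergent sequence $(z_i)$ satisfies $\|z_iz_j^{-1}\|\to0$ as $i,j\to\infty$. So for fixed $k$, the family $(O_{k,\alpha})_{\alpha<\lambda}$ is cs-finite. By (★), the family $(F_{k,\alpha})_{\alpha<\lambda}$ is locally finite, and its union is therefore a cozero set.

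If $f(x)>t$ and $\alpha$ is least with $g_\alpha(x)>t$, then $f_\alpha(x)\le t$. Hence $x\in F_{k,\alpha}$ for large $k$. It follows that $\{f>t\}=\bigcup_k\bigcup_\alpha F_{k,\alpha}$ is a cozero set.

Now fix $a\in G$ and $\varepsilon>0$. The sets
$$Z=\{x:f(xa)\le f(a)\},\qquad Z'=\{x:f(xa)\le f(a)+\varepsilon\}$$
are zero sets, and $e\in Z$. If $z_i\to z\in Z$, then $f(z_ia)\le f(a)+\|z_iz^{-1}\|$ by (1), so $Z'$ absorbs $(z_i)$. By Step 2, $Z'$ is a neighbourhood. Thus $f$ is also upper semicontinuous at every point $a$, a contradiction.

**Step 4. Each $B_n$ is a neighbourhood.**

For each continuous prenorm $p$ on $G$, define
$$g_p(x)=\inf_{y\in G}\big(\|y\|+p(y^{-1}x)\big).$$
Taking $y=x$ gives $0\le g_p(x)\le\|x\|\le1$. The inequality $|g_p(xw)-g_p(x)|\le p(w)$ shows that $g_p$ is continuous. Replacing $y$ by $by$ gives $g_p(bx)\le\|b\|+g_p(x)$. Hence $g_p\in\mathcal L$. By Step 3, $g=\sup_pg_p$ is continuous, and $g(e)=0$.

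Let $x\notin B_n$. The closed set $B_n^{-1}x$ misses $e$, so some continuous prenorm $p$ is at least $1$ on it. For $y\in B_n$ we have $p(y^{-1}x)\ge1$. For $y\notin B_n$ we have $\|y\|\ge2^{-n}$. Therefore $g(x)\ge g_p(x)\ge2^{-n}$.

So $B_n$ contains the neighbourhood $\{g<2^{-n}\}$. Since the sets $B_n$ converge to $e$, the group is first countable, and hence metrizable. ∎

## 4. The precompact case

**Proposition 11.** *Let $G$ have* (★), *and suppose the family $\mathcal N$ in Lemma 6 can be chosen to consist of precompact sets. Then $G$ satisfies* (D).

*Proof.* Let $\Gamma$ be the Raikov completion of $G$. Closures and neighbourhoods are taken in $\Gamma$ unless stated otherwise. The members of $\mathcal N$ have compact closures.

**Step 1. Every compact set $C\subset\Gamma$ containing $e$ has a countable base at $e$.**

Fix a closed neighbourhood $U$. Let $M_n$ be the closure of the union of the first $n+1$ members of $\mathcal N$ contained in $U$. It suffices to show that some $C\cap M_n$ is a neighbourhood of $e$ in $C$. For then the countable family $\{C\cap\overline P:P\in\mathcal N\}$ contains a neighbourhood base at $e$ in $C$.

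Suppose not. Recursively choose a chain $(U_n)$ and points $y_n\in(C\cap U_n)\setminus M_n$, taking $U_{n+1}$ so small that $y_n\notin M_nU_{n+1}$. Let $N$ be the kernel. Then $y_n\notin M_nN$.

The sequence $(y_n)$ has a cluster point $z\in C\cap N$. The points $x_n=y_{n+2}z^{-1}$ cluster at $e$ and satisfy $x_n\in U_{n+1}\setminus M_nN$. Since $M_nN$ is closed, there are neighbourhoods $W_n$ with $x_n\notin M_nNW_n$. Lemma 8(ii) now gives a neighbourhood containing no $x_n$, a contradiction.

**Step 2. The subgroup $L$.**

Put $P_0=\{e\}$, and let $P_{n+1}$ be the union of $P_n^2$ and the $n$-th member of $\mathcal N$. The sets $C_n=\overline{P_n}$ are compact and symmetric, and $C_n^2\subset C_{n+1}$. Hence $L=\bigcup_nC_n$ is a subgroup of $\Gamma$. Each null sequence of $G$ is absorbed by some $C_n$.

By Step 1 and compactness, we can fix a new chain $(U_n)$, with kernel $N$, such that
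$$N\cap L=\{e\},\qquad c^{-1}U_{n+1}c\subset U_n\quad(c\in C_n).\tag{2}$$
Each $C_n$ has a $G_\delta$-diagonal by (2), and so is metrizable. Also, every compact subset of $L\setminus\{e\}$ misses some $U_i$.

Since $NU_{i+1}\subset U_i$, Lemma 8(ii) gives the following. For every function $r:\omega\to\omega$ there is a neighbourhood $V$ with
$$V\cap U_{n+1}\subset C_nU_{r(n)}\quad\text{for all }n.\tag{3}$$

**Step 3. There is a neighbourhood $V_0$ which, for each $n$, is a finite union of sets $A$ with $A^{-1}A\subset U_{n+1}$.**

Take $V$ as in (3) for $r(n)=n+4$. Choose a symmetric neighbourhood $V_0$ with $V_0^2\subset V\cap U_1$. For $n=0$, take $A=V_0$.

For the induction step, suppose $a\in A\subset V_0$ and $A^{-1}A\subset U_{n+1}$. By compactness of $C_n$, there is a finite set $F$ with
$$a^{-1}A\subset V\cap U_{n+1}\subset C_nU_{n+4}\subset FU_{n+3}.$$
So $A$ is the union of the finitely many sets $A'=A\cap abU_{n+3}$, $b\in F$. Each of them satisfies $(A')^{-1}A'\subset U_{n+2}$. This proves the assertion.

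Fix integers $1\le k_0\le k_1\le\cdots$ such that $k_n$ sets suffice at stage $n$, and put $D_n=C_n^{2k_n}$. These compact sets increase, $D_0=\{e\}$, and each $D_n$ contains $C_n$ and lies in some $C_m$.

**Step 4. For every function $j:\omega\to\omega$, the set $\bigcap_n\overline{D_nU_{j(n)}}$ is a neighbourhood.**

Put $r(n)=j(n)+n+6k_n$ and $R_n=U_{r(n)}C_nU_{r(n)}$. Then $R_n$ is an open symmetric neighbourhood containing $C_n$. By (2), for $n+3\le i\le r(n)$,
$$U_iR_n\subset U_{i-1}C_nU_{r(n)}\subset C_nU_{i-2}U_{r(n)}\subset C_nU_{i-3}.$$
Applying this $2k_n$ times gives
$$R_n^{2k_n}\subset D_nU_{j(n)}.\tag{4}$$

By (3), there is an open symmetric neighbourhood $V\subset V_0$ with $V^2\cap U_{n+1}\subset R_n$ for all $n$. By Step 3, for each $n$, the set $V$ is a union of at most $k_n$ sets $A$ with $A^{-1}A\subset R_n$.

Let $Q_n$ consist of the points $x\in V$ for which there is a path $e=x_0,x_1,\dots,x_s=x$ in $V$ with all $x_i^{-1}x_{i+1}\in R_n$. A shortest such path has at most two points in each set $A$, since otherwise it could be shortened. Hence $Q_n\subset R_n^{2k_n}$. Moreover,
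$$x,y\in V,\quad x^{-1}y\in R_n\quad\Longrightarrow\quad(x\in Q_n\iff y\in Q_n).\tag{5}$$
In particular, $Q_n$ is clopen in $V$.

The sets
$$Y_n=\Big(V\cap\bigcap_{i<n}Q_i\Big)\setminus Q_n$$
are clopen in $V$ and partition $V\setminus\bigcap_nQ_n$. None has $e$ in its closure.

Choose neighbourhoods $T'\prec T$ with $\overline T\subset V$. Multiplying a witnessing function by the indicator function of $Y_n$ gives a continuous function on $\Gamma$. Thus $Y_n\cap T'\prec Y_n\cap T$.

The family $(G\cap Y_n\cap T)$ is cs-finite in $G$. To see this, let $z_k\in G\cap T$ converge to $z\in G$. Then $z\in V$. The null sequence $(z^{-1}z_k)$ is absorbed by some $C_l$, and hence by
$$C_l\cap\bigcap_{n<l}R_n\ \subset\ \bigcap_{n\in\omega}R_n.$$
By (5), for all large $k$ the point $z_k$ belongs to exactly the same sets $Q_n$ as $z$. So the points $z_k$ cannot belong to pairwise distinct sets $Y_n$.

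By (★), the family $(G\cap Y_n\cap T')$ is locally finite in $G$. Consequently $G\cap\bigcap_nQ_n$ is a neighbourhood in $G$. Its closure is a neighbourhood in $\Gamma$, and (4) completes the step.

**Step 5. With the topology inherited from $\Gamma$, the group $L$ is the direct limit of the sets $C_n$.**

Let $O\subset L$ have relatively open intersection with each $C_n$, and hence with each $D_n$. This property is invariant under translations by elements of $L$. So it suffices to show that if $e\in O$, then $O$ is a neighbourhood in $L$.

We choose $j(n)$ recursively so that the sets $Z_n=\overline{D_nU_{j(n)}}$ satisfy
$$D_n\cap\bigcap_{i<n}Z_i\subset O\quad\text{for all }n.\tag{6}$$
For $n=0$ this holds because $D_0=\{e\}$. Given (6) for $n$, the compact set
$$K=\Big(D_{n+1}\cap\bigcap_{i<n}Z_i\Big)\setminus O$$
misses $D_n$. So $D_n^{-1}K$ is a compact subset of $L\setminus\{e\}$, and misses some $U_m$. Put $j(n)=m+1$. Then $Z_n\subset D_nU_m$ misses $K$, which gives (6) for $n+1$.

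Thus $L\cap\bigcap_nZ_n\subset O$, and Step 4 shows that $O$ is a neighbourhood in $L$.

It follows that $L$ is an $\mathcal{MK}_\omega$-group. In particular, $L$ is sequential and closed in $\Gamma$.

**Step 6. The subgroup $H=G\cap L$ is open in $G$, and $L$ is open in $\Gamma$.**

The subgroup $H$ is closed in $G$ and is a barrier in $G$. So every convergent sequence of $G$ has an eventually constant image in the left coset space $X=G/H$. The preimage of a point-finite family in $X$ is therefore cs-finite in $G$. Since the quotient map is open, (★) gives:

> If $F_i\prec O_i$ in $X$ and $(O_i)$ is point-finite, then $(F_i)$ is locally finite.

This forces $X$ to be discrete (compare [3, Theorem 1.4]). Indeed, for a continuous $h:X\to[0,1]$, apply it to
$$\{2^{-n-1}\le h\le2^{-n}\}\prec\{2^{-n-2}<h<2^{-n+1}\},\qquad n\in\omega.$$
It shows that $\{h>0\}$ is closed. Hence $X$ has a base of clopen sets.

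For $x\in X$, take a maximal disjoint family of nonempty clopen subsets of $X$ missing $x$. This family is locally finite, so its union is closed. By maximality, the union is $X\setminus\{x\}$. Thus $x$ is isolated.

So $H$ is open in $G$. Then $\overline H\subset L$ is a neighbourhood in $\Gamma$, and $L$ is open.

**Step 7. Either $G$ is metrizable or $L\subset G$.**

If $L$ is metrizable, then so is the open subgroup $H$, and hence so is $G$. Assume that $L$ is not metrizable.

No $C_l$ is a barrier in $L$. Otherwise the sets $C_l\cap\overline{U_n}$ would be closed symmetric barriers in $L$ converging to $e$. The prenorm given by Lemma 7 would be sequentially continuous, and hence continuous on the sequential space $L$. This would make $L$ first countable, and so metrizable.

Suppose there is $z\in L\setminus G$. It lies in some metrizable set $C_j=\overline{P_j}$, so it is the limit of points $p_n\in G$. The points $z_n=p_n^{-1}z$ lie in $L\setminus G$ and converge to $e$. Passing to a subsequence, assume $z_n\in U_n$.

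Each set $z_n^{-1}C_n$ lies in some $C_l$, and so is not a barrier in $L$. Hence there is a sequence $(x_{n,m})_m$ in $L\setminus C_n$ converging to $z_n$. By (2), $L\cap C_nN=C_n$. Passing to subsequences, we may therefore assume that $x_{n,m}$ belongs to the open set
$$O_{n,m}=(L\cap U_n\cap z_nU_m)\setminus C_nN.$$
Choose open sets $F_{n,m}\prec O_{n,m}$ containing $x_{n,m}$.

The family $(G\cap O_{n,m})$ is cs-finite in $G$. Indeed, suppose $w_k\in G\cap O_{n_k,m_k}$ converges to $w\in G$, where the pairs $(n_k,m_k)$ are distinct. By Lemma 8(i), the sequence $(n_k)$ is bounded. So we may assume $n_k=n$ and $m_k\to\infty$. Then $w\in L\cap z_nN=\{z_n\}$, although $z_n\notin G$.

On the other hand, every open neighbourhood contains some $z_n$, and hence $x_{n,m}$ for infinitely many $m$. By density it meets $G\cap F_{n,m}$ for infinitely many pairs $(n,m)$. This contradicts (★).

Therefore $L=H$ is an open $\mathcal{MK}_\omega$-subgroup of $G$. ∎

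## 5. Proofs of the main results

**Proof of Theorem 1.** The implications (a)⇒(b), (b)⇒(c) and (b)⇒(d) are standard. Assume (c) or (d). By Lemma 5, $G$ has (★). Take $\mathcal N$ as in Lemma 6.

Suppose every null sequence is absorbed by a precompact member of $\mathcal N$. Since $\mathcal N$ is stable under finite intersections, its precompact members again form a family as in Lemma 6. Proposition 11 gives (a).

Otherwise, some null sequence is absorbed by no precompact member. Enumerate the members of $\mathcal N$ that absorb it, and let $A_n$ be the intersection of the first $n+1$. Each $A_n$ belongs to $\mathcal N$ and absorbs the sequence, so it is not precompact. By Lemma 6, the sets $A_n$ converge to $e$. Proposition 10 shows that $G$ is metrizable. ∎

**Proof of Corollary 2.** (i) A group with an $\omega^\omega$-base has countable cs\*-character and metrizable compact subsets [8]. Apply (d)⇒(a).

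(ii) If $\{e\}$ is a $G_\delta$-set, then every compact subset of $G$ has a $G_\delta$-diagonal and is metrizable. Apply (d)⇒(a).

(iii) In an $\mathcal M_\omega$-space, each convergent sequence lies in one of the metrizable pieces, and the complement of each point is an $F_\sigma$-set. So such a space has countable cs\*-character and $G_\delta$-points. Both properties pass to countable products and to subspaces (see [5] for the first). Apply (ii). ∎

**Proof of Corollary 3.** By Theorem 1 or Corollary 2(ii), $G$ satisfies (D). The fan is not metrizable, so $G$ is the topological sum of the cosets of an open $\mathcal{MK}_\omega$-subgroup. A closed metrizable subspace of a $k_\omega$-space is a first countable $k_\omega$-space, and hence is locally compact. ∎

**Proof of Corollary 4.** A topological vector space is connected, so it has no proper open subgroup. Apply Corollary 2(i).

It remains to check that the listed spaces have $\omega^\omega$-bases. For an inductive limit of metrizable locally convex spaces with decreasing bases $(U^n_k)_k$, take the absolutely convex hulls of the sets $\bigcup_nU^n_{\alpha(n)}$. For the strong dual of a metrizable locally convex space with an absolutely convex base $(U_n)$, take the polars of the sets $\bigcap_n(\alpha(n)+1)U_n$. The same construction, with one more coordinate selecting the step, works for the strong dual of a strict (LF)-space, because each bounded set lies in a step. ∎

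## 6. The hypotheses cannot be omitted

**Example A: the condition on compact sets.** The free abelian topological group $A(\beta\omega)$ is a $k_\omega$-group [1], and hence Ascoli. It has no nontrivial convergent sequences.

To see this, regard a null sequence $(g_k)$ as a sequence of finitely supported integer-valued measures on $\beta\omega$. Every continuous real function on $\beta\omega$ extends to a continuous homomorphism on $A(\beta\omega)$. So $(g_k)$ is weak\* null in $C(\beta\omega)^*=\ell_\infty^*$. By Grothendieck's theorem it is weakly null. It lies in the closed subspace $\ell_1(\beta\omega)$, so by Schur's theorem it is norm null. Since the coefficients are integers, $g_k=0$ for large $k$.

Thus $A(\beta\omega)$ has countable cs\*-character. Being a $k$-space, it contains no $\mathsf{Fin}^\omega$-fans [3, Proposition 1.3]. But it contains $\beta\omega$, so it is neither metrizable nor a topological sum of $\mathcal{MK}_\omega$-spaces. Hence [3, Problem 1.8] has a negative answer as literally stated, and Theorem 1 gives the necessary and sufficient additional condition for groups.

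**Example B: the countability assumption.** The $\Sigma$-product in $\mathbb Z_2^{\omega_1}$ is a Fréchet–Urysohn group, so it satisfies (b), (c) and (d). Its identity is not a $G_\delta$-set, so it fails (a).

**Example C: the Ascoli property.** A space $X$ is *sequentially Ascoli* if every convergent sequence in $C_k(X)$ is equicontinuous. Every $P$-space is sequentially Ascoli and has only finite compact subsets (see [10]). There are nondiscrete $P$-groups with an $\omega^\omega$-base [12], and these are not sequential. So "Ascoli" cannot be weakened to "sequentially Ascoli" in Theorem 1 or in Corollary 2(i).

## References

1. A. Arhangel'skii, M. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press, 2008.
2. T. Banakh, *On topological groups containing a Fréchet–Urysohn fan*, arXiv:0911.4081.
3. T. Banakh, *Fans and their applications in General Topology, Functional Analysis and Topological Algebra*, arXiv:1602.04857.
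4. T. Banakh, D. Repovš, *Sequential rectifiable spaces of countable cs\*-character*, arXiv:1409.4167.
5. T. Banakh, L. Zdomskyy, *The topological structure of (homogeneous) spaces and groups with countable cs\*-character*, Appl. Gen. Topol. 5 (2004), 25–48; arXiv:0911.4075.
6. S. Gabriyelyan, *Topological properties of strict (LF)-spaces and strong duals of Montel strict (LF)-spaces*, arXiv:1702.07867.
7. S. Gabriyelyan, *Topological properties of inductive limits of closed towers of metrizable groups*, arXiv:1808.01450.
8. S. Gabriyelyan, J. Kąkol, A. Leiderman, *On topological groups with a small base and metrizability*, Fund. Math. 229 (2015), 129–158.
9. S. Gabriyelyan, J. Kąkol, G. Plebanek, *The Ascoli property for function spaces and the weak topology of Banach and Fréchet spaces*, arXiv:1504.04202.
10. S. Gabriyelyan, E. Reznichenko, *New classes of compact-type spaces*, arXiv:2510.21642.
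11. D. C. Hunt, S. A. Morris, *Free subgroups of free topological groups*, Lecture Notes in Math. 372, Springer, 1974, 377–387.
12. A. Leiderman, V. Pestov, A. Tomita, *On topological groups admitting a base at identity indexed with $\omega^\omega$*, arXiv:1511.07062.
13. P. Nyikos, *Metrizability and the Fréchet–Urysohn property in topological groups*, Proc. Amer. Math. Soc. 83 (1981), 793–801.
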